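\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\symS}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\class}{\mathcal{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BST}{BST}

\title{Skew characters and random actions of groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a free product of finite, free and surface groups act uniformly at random on $N$ points. In 2022, D.~Puder and T.~Zimhoni conjectured a formula for the amount by which the expected number of fixed points of an element exceeds~$1$.

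We prove this conjecture for all such free products. We also allow cocompact Fuchsian factors with torsion, such as triangle groups, and we describe the whole asymptotic expansion: each algebraic extension contributes one series, which does not depend on the ambient group.

The proof combines Möbius inversion with a bound on the number of border-strip tableaux.

As applications, we characterize free factors by preservation of measure, and obtain Poisson limits for random covers of hyperbolic orbifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We compute, to all orders in $N$, the expected number of points fixed by a subgroup in a random action of a free product of finite and Fuchsian groups.

By an \emph{orbifold group} we mean a group
\[
S=\langle a_1,\dots,a_s,x_1,\dots,x_r \mid x_1^{m_1},\dots,x_r^{m_r},w\rangle,
\qquad w=u\,x_1\cdots x_r,
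\]
where $u$ is $[a_1,a_2]\cdots[a_{s-1},a_s]$ or $a_1^2\cdots a_s^2$, all $m_j\ge2$, and the Euler characteristic $\chi(S)=2-s-\sum_j(1-1/m_j)$ is negative. Let $\class$ be the class of free products of finitely many finite groups, infinite cyclic groups and orbifold groups. Recall that $\chi(G)=1/|G|$ for finite $G$, that $\chi(\mathbb Z)=0$, and that $\chi(A*B)=\chi(A)+\chi(B)-1$. A subgroup of an orbifold group is an orbifold group or a free product of cyclic groups, according as its index is finite or infinite. By the Kurosh theorem, $\class$ is therefore closed under taking finitely generated subgroups. \emph{All subgroups $H,J,K,M$ below are finitely generated.}

For $H\le\Gamma\in\class$, let $\E_\Gamma[\fix_H]$ be the expected number of common fixed points of $H$ under a uniformly random homomorphism $\Gamma\to\symS_N$. Let $m(\Gamma)$ be the least common multiple of the orders of the finite subgroups of $\Gamma$. As for free groups~\cite{MVW}, we call $K\ge H$ an \emph{algebraic extension} of $H$ if no proper free factor of $K$ contains $H$. We write $\approx$ for an asymptotic expansion as $N\to\infty$.

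In Theorem~\ref{thm:main} we show that
\[
\E_\Gamma[\fix_H]\approx\sum_{\substack{H\le K\le\Gamma\\ \text{algebraic}}}R(H,K),
\qquad R(H,K)=N^{\chi(K)}\bigl(1+O(N^{-1/m(K)})\bigr),
\]
where the formal series $R(H,K)$ depends only on the pair $H\le K$.

Now let $\gamma\in\Gamma$ have infinite order. Among the subgroups which contain $\langle\gamma\rangle$, but not as a free factor, let $\mathcal M_\gamma$ consist of those with the largest Euler characteristic $\chi_\gamma$. It follows that
\begin{equation}\label{eq:PZ}
\E_\Gamma[\fix_\gamma]=1+|\mathcal M_\gamma|\,N^{\chi_\gamma}\bigl(1+O(N^{-1/m(\Gamma)})\bigr),
\end{equation}
see Corollary~\ref{cor:PZ}. For free products of finite, free and orientable surface groups, this is the conjecture of D.~Puder \& T.~Zimhoni~\cite[Conj.~7.1]{PZ}.

For free groups, the limit of $\E_\Gamma[\fix_\gamma]$ is due to A.~Nica~\cite{Nica}. Formula~\eqref{eq:PZ} and the expansion over algebraic extensions are due in that case to D.~Puder \& O.~Parzanchevski~\cite{PP}. For orientable surface groups, M.~Magee \& D.~Puder~\cite{MP} proved that an asymptotic expansion exists and found its leading term. D.~Puder \& T.~Zimhoni did the same for their free products, and asked how far such results extend. For recent related work see E.~Cassidy~\cite{Cassidy} and M.~Barbieri \& U.~Jezernik~\cite{BJ}. These papers do not treat cocompact Fuchsian groups with torsion. For such groups, the number of homomorphisms to $\symS_N$ was estimated by M.~Liebeck \& A.~Shalev~\cite{LS} and by T.~Müller \& J.-C.~Schlage-Puchta~\cite{MSP}.

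We use the same border-strip bound as the work of P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin~\cite{APRU} on cyclic sieving. They apply Möbius inversion to fixed point counts, and control the result through character values on the classes $(d^r)$. Up to sign these values count border-strip tableaux, and they are small by an inequality of S.~Fomin \& N.~Lulov~\cite{FL}, which is also behind~\cite{LS}. We invert over the subgroups of $\Gamma$, as in~\cite{PP}, instead of those of a cyclic group. Infinitely many subgroups now contribute. The inversion converges because the border-strip bound yields an estimate which is uniform over all subgroups, see Proposition~\ref{prop:bound}.

\subsection{Outline of the paper}
Section~\ref{sec:finite} treats Möbius inversion for finite groups, and Section~\ref{sec:characters} collects the character estimates. In Section~\ref{sec:lifts} we prove the uniform bound. In Section~\ref{sec:diagrams} we expand the expectation as a sum over diagrams and sort these by the subgroups they generate. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:applications} contains the applications.

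\section{Finite group actions and Möbius inversion}\label{sec:finite}

In this section we estimate the Möbius coefficients attached to a finite group. We write $h_G(N)=|\Hom(G,\symS_N)|$ and $(N)_n=N(N-1)\cdots(N-n+1)$.

\begin{theorem}[\cite{Muller}]\label{thm:Muller}
Let $G$ be a group of order $m$ with $s_d$ subgroups of index $d$. There are constants $C_0>0,C_1,C_2,\dots$ such that
\[
h_G(N)\approx (N/e)^{(1-1/m)N}\exp\Bigl(\sum_{d\mid m,\,d<m}\frac{s_d}{d}N^{d/m}\Bigr)\sum_{j\ge0}C_jN^{-j/m}.
\]
\end{theorem}

The expected number of embeddings of a $G$-set of size $n$ into a random action is $u_G(n)=(N)_n\,h_G(N-n)/h_G(N)$. Taking logarithms in Theorem~\ref{thm:Muller} and applying Taylor's formula gives, for fixed $n$,
\begin{equation}\label{eq:u}
u_G(n)\approx N^{n/m}\exp\Bigl(\sum_{j\ge1}\alpha_jn^j\Bigr),
\qquad \alpha_1=O(N^{-1/2}),\quad \alpha_j=O(N^{1-j}).
\end{equation}
Here the $\alpha_j$ are series in $N^{-1/m}$ which do not depend on $n$.

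The \emph{cumulants} $\kappa$ of a function $\psi$ on the subsets of $[r]$ are defined by $\psi(T)=\sum_\beta\prod_{U\in\beta}\kappa(U)$, where $\beta$ runs over the set partitions of $T$. We need a standard estimate.

\begin{lemma}\label{lem:cumulant}
Fix $n_1,\dots,n_r$, and let $\psi(T)\approx\exp\bigl(\sum_j\alpha_j(\sum_{i\in T}n_i)^j\bigr)$ with $\alpha_j$ bounded as in~\eqref{eq:u}. Then $\kappa([r])=O(N^{1-r})$.
\end{lemma}
\begin{proof}
Sort the monomials in the exponent by the set $U$ of indices they involve. This gives $\psi(T)\approx\prod_{\emptyset\ne U\subseteq T}(1+b_U)$ with $b_U=O(N^{1-|U|})$. Thus $\kappa([r])$ is the sum of $\prod b_U$ over connected hypergraphs on $[r]$. Each of these has $\sum(|U|-1)\ge r-1$.
\end{proof}

Let $A$ be a finite $G$-set. Order the $G$-invariant equivalence relations on $A$ by inclusion, and for such a relation $\pi$ put
\[
L_A(\pi)=\prod u_{G'}(n).
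\]
The product is over one class from each orbit of $A/\pi$, where $G'$ is the stabilizer of the class and $n$ its size. Choose uniformly an action on $(A/\pi)\times[N]$ which lies over the action on $A/\pi$. Then $L_A(\pi)$ is the expected number of injective equivariant lifts of $A\to A/\pi$. For a plain set $A$ we similarly write $F_A(\pi)=\prod(N)_n$, with one factor for each class.

The \emph{coefficients} $c$ of a function $L$ of $\pi$ are defined by $L(\pi)=\sum_{\rho\le\pi}c(\rho)$.

\begin{lemma}\label{lem:coefficients}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\ell=|A|-|A/\rho|$. The coefficients of $F_A$ and $1/F_A$ at $\rho$ are $O(N^{|A|-\ell})$ and $O(N^{-|A|-\ell})$, respectively.
\item[(b)] The coefficient $c_A(\rho)$ of $L_A$ is $O(N^{|A/\rho|/|G|})$. It is of strictly smaller order if $\rho$ identifies two distinct points with nontrivial stabilizers.
\end{enumerate}
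\end{lemma}
\begin{proof}
Part~(a) follows from Lemma~\ref{lem:cumulant}, applied to $\bigl((N)_n/N^n\bigr)^{\pm1}$ on each class of~$\rho$.

In~(b) the coefficient is multiplicative over the orbits of $A/\rho$, so assume that $A/\rho$ is transitive. For trivial $\rho$ the claim follows from~\eqref{eq:u}. Let $\rho$ be nontrivial. We prove the second assertion in the form $c_A(\rho)=O(1)$.

\textbf{Case 1:} $A$ has no free orbit. Let its orbits be $A_1,\dots,A_r$, let $A_T=\bigcup_{i\in T}A_i$, and let $\kappa_\pi$ be the cumulants of $T\mapsto L_{A_T}(\pi|_{A_T})$. In the expansion of $L_A(\pi)$, a term with at least two blocks depends only on the restrictions of $\pi$ to these blocks. Its coefficient at $\rho$ vanishes, because $A/\rho$ is transitive. Hence $c_A(\rho)$ is the coefficient of $\pi\mapsto\kappa_\pi([r])$.

If $r=1$, this function is $N^{|A|/|G|}+O(1)$ by~\eqref{eq:u}, since $|A|/|G|\le1/2$. A constant has no coefficient at $\rho$, so $c_A(\rho)=O(1)$.

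Let $r\ge2$. If $A/\pi$ is not transitive, then $\kappa_\pi([r])=0$ by multiplicativity. Otherwise $L_{A_T}(\pi|_{A_T})=u_{G'}(\sum_{i\in T}n_i)$ with $n_i/|G'|=|A_i|/|G|\le1/2$. Lemma~\ref{lem:cumulant} then gives $\kappa_\pi([r])=O(N^{r/2+1-r})=O(1)$.

\textbf{Case 2:} $A$ has $r\ge1$ free orbits. Let $A'$ be the union of the other orbits. Counting the lifts which are injective on $A'$, we find
\[
N^rL_{A'}(\pi|_{A'})=\sum_{\sigma\le\pi,\ \sigma|_{A'}\text{ trivial}}L_{A/\sigma}(\pi/\sigma).
\]
The left hand side has no coefficient at $\rho$. Therefore $c_A(\rho)=-\sum c_{A/\sigma}(\rho/\sigma)$, summed over the nontrivial $\sigma\le\rho$ which are trivial on $A'$. If $\rho$ identifies two points of $A'$, then $\rho/\sigma$ identifies their distinct images. Both assertions follow by induction on $|A|$.
\end{proof}

\section{Border-strip tableaux and averages of characters}\label{sec:characters}

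In this section we estimate the average $a^\lambda_m$ of the irreducible character $\chi^\lambda$ over the solutions of $x^m=1$ in $\symS_N$.

We write $f^\lambda$ for the degree of $\chi^\lambda$, and call $N-\max(\lambda_1,\lambda_1')$ the \emph{depth} of $\lambda\vdash N$. Let $\lambda=(N-k,\alpha)$ have depth $k$. By~\cite[Sec.~2]{MSP},
\begin{equation}\label{eq:degrees}
f^\lambda\ge\binom{N-k}{k}f^\alpha\quad\text{if }k\le N/2,
\qquad f^\lambda\ge2^{N/8}\quad\text{if }k\ge N/4.
\end{equation}
For fixed $\delta>0$ and $k$ we have, by~\cite[Prop.~2.5]{LS},
\begin{equation}\label{eq:tail}
\sum_{\lambda\text{ of depth at least }k}(f^\lambda)^{-\delta}=O(N^{-\delta k}).
\end{equation}
Suppose that $g\in\symS_N$ has $c_j$ cycles of length $j$. For $\alpha\vdash k\le N/2$, the character polynomial~\cite[I.7, Ex.~14]{Macdonald} is
\begin{equation}\label{eq:charpoly}
\begin{split}
\chi^{(N-k,\alpha)}(g)&=\Bigl\langle \mathrm s_\alpha,\ e^{-\sum_j\mathrm p_j/j}\prod_j(1+\mathrm p_j)^{c_j}\Bigr\rangle\\
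&=\sum_\nu(-1)^{|\alpha/\nu|}\sum_{\rho\vdash|\nu|}\chi^\nu(\rho)\prod_j\binom{c_j}{r_j}.
\end{split}
\end{equation}
Here $\alpha/\nu$ runs over vertical strips, and $\rho$ has $r_j$ parts equal to $j$.

\begin{theorem}[\cite{JK,FL}]\label{thm:FL}
For $\nu\vdash n=dr$, let $\BST(\nu,d)$ be the set of border-strip tableaux of shape $\nu$ with strips of size $d$. Then
\[
|\chi^\nu((d^r))|=|\BST(\nu,d)|\le d^r\,r!\,(f^\nu/n!)^{1/d}.
\]
\end{theorem}

Part~(a) of the next lemma is due to T.~Müller \& J.-C.~Schlage-Puchta \cite[Thm.~B]{MSP}. We give a short derivation from Theorem~\ref{thm:FL}.

\begin{lemma}\label{lem:average}
Fix $m\ge1$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For large $N$ and all $\lambda\vdash N$ we have $|a^\lambda_m|\le(f^\lambda)^{1/m+\varepsilon}$.
\item[(b)] If $m$ is even and $N-\lambda_1'$ is bounded, then $a^\lambda_m$ decays faster than any power of $N$.
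\end{enumerate}
\end{lemma}
\begin{proof}
Write $h$ and $u$ for the functions of the cyclic group of order $m$. Let $\rho\vdash n$ have parts dividing $m$. Let $n_d$ be the sum of its parts equal to $d$, and put $Q=n!/\prod_dn_d!$. The restriction of $\chi^\nu$ to $\prod_d\symS_{n_d}$ has $e^{o(n)}$ distinct constituents. Each has degree at most $f^\nu$ and, by Frobenius reciprocity, multiplicity at most $Q$. Theorem~\ref{thm:FL} and the inequality $f^\mu\le\sqrt{|\mu|!}$ give
\[
\frac{|\chi^\nu(\rho)|}{z_\rho}\le e^{o(n)}\Bigl(\frac{f^\nu}{n!}\Bigr)^{1/m}Q^2\prod_{d<m}(n_d!)^{-1/(2m)}.
\]
Now $Q\le\prod_{d<m}n^{n_d}/n_d!$, and $n^{2j}/(j!)^{2+1/(2m)}\le e^{o(n)}$ uniformly in $j$. Summing over these $\rho$, we obtain
\begin{equation}\label{eq:rowsum}
\sum_\rho|\chi^\nu(\rho)|/z_\rho\le e^{o(n)}(f^\nu/n!)^{1/m}.
\end{equation}

For~(a) we bound the average of $|\chi^\lambda|$, so we may assume that $\lambda=(N-k,\alpha)$ has depth $k\ge1$. Let $C$ denote constants depending only on $m$. The average of $\prod_j\binom{c_j}{r_j}$ is $u(n)/z_\rho\le C^nN^{n/m}/z_\rho$. For $k\le N/4$, it follows from \eqref{eq:charpoly}, \eqref{eq:rowsum} and~\eqref{eq:degrees} that the average of $|\chi^\lambda|$ is at most
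\[
C^k(N^kf^\alpha/k!)^{1/m}\le (3C)^k(f^\lambda)^{1/m}.
\]
As $f^\lambda\ge(N/2k)^k$, this suffices for $k\le\eta N$ with $\eta$ small. For $k>\eta N$, the degree $f^\lambda$ is exponentially large by~\eqref{eq:degrees}. In this case we multiply~\eqref{eq:rowsum}, for $\nu=\lambda$, by $N!/h(N)=(N!)^{1/m}e^{o(N)}$.

For~(b), let $h^-(N)=\sum_{x^m=1}\sgn(x)$. The average of $\sgn(x)\prod_j\binom{c_j}{r_j}$ is $\pm(N)_nh^-(N-n)/(z_\rho h(N))$. By~\eqref{eq:charpoly} it is enough to bound $h^-(N)/h(N)$. The exponential generating function of $h^-$ is $\exp\sum_{d\mid m}(-1)^{d-1}z^d/d$. Let $z=Re^{i\theta}$ with $R=N^{1/m}$. Considering $d=1$ and $d=2$, we see that the real part of the exponent falls short of $\sum_{d\mid m}R^d/d$ by at least
\[
R(1-\cos\theta)+R^2\cos^2\theta\ge3R/4.
\]
Cauchy's estimate and Theorem~\ref{thm:Muller} give $|h^-(N)|\le N^{O(1)}e^{-3R/4}h(N)$.
\end{proof}

We also need the regular character, graded by the number of boxes below the first row. Put $\tau=t/(1-t)^2$ and
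\[
\Delta_t(g)=\prod_{j\ge1}(1-t^j)^{c_j}\sum_{i\ge0}(N)_i\binom{c_1}{i}\tau^i.
\]

\begin{lemma}\label{lem:delta}
For $N\ge2k$, the coefficient of $t^k$ in $(1-t)^{N-1}\Delta_t(g)$ is $\sum_{\lambda_1=N-k}f^\lambda\chi^\lambda(g)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:charpoly} and the orthonormality of the Schur functions, the sum is the coefficient of $t^k$ in
\[
\Bigl\langle e^{-\sum t^j\mathrm p_j/j}(1+t\mathrm p_1)^N,\ e^{-\sum\mathrm p_j/j}\prod_j(1+\mathrm p_j)^{c_j}\Bigr\rangle.
\]
Multiplication by $e^{-\sum b_j\mathrm p_j/j}$ is adjoint to the substitution $\mathrm p_j\mapsto\mathrm p_j-b_j$. Using this twice, we obtain
\[
(1-t)^{-1}\Bigl\langle(1-t+t\mathrm p_1)^N,\ \prod_j(1-t^j+\mathrm p_j)^{c_j}\Bigr\rangle.
\]
Now expand, using $\langle\mathrm p_1^i,\mathrm p_1^i\rangle=i!$.
\end{proof}

\section{Skew tableaux and bounds for random lifts}\label{sec:lifts}

The purpose of this section is to show that characters of large depth contribute little, at a rate which is the same for all subgroups of $\Gamma$.

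Fix $\Gamma\in\class$ and presentations of its factors. The \emph{free letters} are the generators of the infinite cyclic factors and the generators $a_i$ of the orbifold factors. From now on $G$ ranges over the finite factors and the groups $\langle x_j\rangle$, and $w$ ranges over the long relators. Let $\tilde\Gamma$ be the free product of the groups $G$ and the free group on the free letters. Then $\Gamma$ is the quotient of $\tilde\Gamma$ by the words $w$. Groups act on the right.

\begin{definition}
A \emph{graph} is a set $V$ of vertices, together with an injection $V_a\to V$ defined on a subset $V_a\subseteq V$ for each free letter $a$, and an action of each $G$ on a subset $V_G\subseteq V$. A \emph{morphism} is a map of vertices which respects these data. A \emph{subgraph} is given by an injective morphism.
\end{definition}

We draw an edge for each $v\in V_a$. For each orbit in $V_G$ we draw a \emph{cone point}, which carries the stabilizer as its local group and is joined by a \emph{spoke} to each vertex of the orbit. Fundamental groups and Euler characteristics are taken in the orbifold sense.

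Every $\Gamma$-set $W$ is a graph. Its \emph{faces} are the pairs $\varphi=(v,w)$ with $v\in W$. Attaching a $2$-cell for each face gives a complex $X_W$, and $\pi_1(X_{M\backslash\Gamma})=M$. The part of $X_W$ belonging to one orbit of an orbifold factor is a $2$-orbifold without boundary.

The \emph{random lift} of $W$ is an action of $\tilde\Gamma$ on $W\times[N]$ lying over the action on $W$. It is chosen uniformly and independently over each edge and each $G$-orbit. For $\varphi=(v,w)$, let $g_\varphi\in\symS_N$ be the permutation which $w$ induces on the fibre over $v$. Given a finite graph $Y$ and a morphism $Y\to W$, let $\inj_Y$ be the number of its injective lifts to $W\times[N]$.

A \emph{labelling} $\blambda$ assigns a partition $\lambda_\varphi\vdash N$ to each face, with $\lambda_\varphi=(N)$ for all but finitely many $\varphi$. Put
\[
T_Y(\blambda)=\E\Bigl[\inj_Y\prod_\varphi f^{\lambda_\varphi}\chi^{\lambda_\varphi}(g_\varphi)\Bigr].
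\]

\subsection{The bound for a single labelling}
We integrate one edge at a time, as in lattice gauge theory~\cite{Migdal}. Skew tableaux were used to handle prescribed values of permutations in~\cite{MP}.

\begin{proposition}\label{prop:bound}
There are $\delta=\delta(\Gamma)>0$ and $C=C(\Gamma,Y)$, with $C=0$ for empty $Y$, such that for large $N$, every morphism from $Y$ to a $\Gamma$-set $W$ and every labelling satisfy
\[
|T_Y(\blambda)|\le N^C\prod_\varphi(f^{\lambda_\varphi})^{-\delta}.
\]
\end{proposition}
\begin{proof}
The variable $\inj_Y$ is a sum of at most $N^{|V(Y)|}$ indicator functions. Each of them prescribes boundedly many values of the permutations between fibres. Different factors of $\Gamma$, and different orbits of one factor, are lifted independently. It is therefore enough to treat one indicator function and one orbit $O$ of an orbifold factor $S$, provided that we lose no power of $N$ when nothing is prescribed over $O$.

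Form a surface with vertex set $O$ and an edge for each pair of a vertex and a generator of $S$. Attach a cell for each face, and a further cell, called a \emph{cap}, for each cycle of each $x_j$. A cap of length $\ell$ has \emph{order} $m_j/\ell$.

The random lift arises from independent uniform permutations on the edges by inserting, for each cap, the density $\sum_\lambda a^\lambda_{m_j/\ell}\chi^\lambda$ of its boundary permutation. Only finitely many caps affect the expectation, and we give the others the label $(N)$. After expanding the densities, every cell has a label.

\textbf{Edges.} Write each character as a sum of products of matrix entries of a real orthogonal representation $\rho^\lambda$, with one index at each corner of the cell. Consider an edge with $b$ prescribed values and with labels $\lambda$ and $\mu$ on its two sides. Its permutation ranges over a coset of a conjugate of $\symS_{N-b}$. The average of $\rho^\lambda\otimes\rho^\mu$ over this coset is the projection onto the invariants of that subgroup, composed with some $\rho^\lambda(g_0)\otimes\rho^\mu(g_0)$.

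By the branching rule, the invariants have an orthonormal basis indexed by pairs of standard tableaux of skew shapes $\lambda/\nu$ and $\mu/\nu$, where $\nu\vdash N-b$. There are at most $N^{2b}$ such pairs. Viewed as a matrix, each basis vector has operator norm $(f^\nu)^{-1/2}$, and $f^\lambda\le N^bf^\nu$. Integrating over the edge therefore replaces $\rho^\lambda(g)_{ij}\rho^\mu(g)_{kl}$ by
\begin{equation}\label{eq:edge}
\sum_p(A_p)_{ik}(B_p)_{jl},
\qquad\text{where}\quad\sum_p\|A_p\|\,\|B_p\|\le N^{3b}/f^\lambda.
\end{equation}
The result is zero unless $\lambda$ and $\mu$ contain a common partition of $N-b$. In that case $N^{-b}\le f^\lambda/f^\mu\le N^b$.

\textbf{Vertices.} The matrices $A_p$ and $B_p$ sit at the two ends of the edge. The sum over all indices thus factors into one trace for each vertex. This trace is at most the product of the norms of its matrices, times the degree of any one of the labels at the vertex.

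\textbf{Collecting the factors.} Assign to $v\in O$ its trace, the $s+r$ edges starting at $v$, and the factor $f^{\lambda_\varphi}$ of the face $\varphi=(v,w)$. By Lemma~\ref{lem:average}(a), the coefficient of an $x_j$-cap with label $\lambda$ is bounded by one factor $(f^\lambda)^{1/m_j+\varepsilon}$ for each of its vertices.

If no edge at $v$ has a prescribed value, then all cells at $v$ have the same label $\lambda$. The contribution of $v$ is then at most $f^\lambda$ raised to the power
\[
1-(s+r)+1+\sum_j(1/m_j+\varepsilon)=\chi(S)+r\varepsilon.
\]
Choose $\varepsilon$ and $\delta$ so that this is at most $-\delta$ for every $S$. At the boundedly many other vertices, \eqref{eq:edge} gives the same bound up to a bounded power of $N$.

Finally, the label of a cap is determined by $\blambda$, unless all its edges have prescribed values. The exceptional caps admit only $N^{O(1)}$ labellings with a nonzero contribution. None of these losses depends on $W$.
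\end{proof}

\subsection{Truncating the sum}
Fix $Y\to W$ and a finite set $\Phi$ of faces. Let $\Omega_\Phi$ be the event that $g_\varphi=1$ for all $\varphi\in\Phi$. Let $z_k(Y)$ be the sum of $T_Y(\blambda)$ over the labellings supported on $\Phi$ which have $k$ boxes in total below their first rows. Define $y_k$ by
\[
\sum_ky_kt^k=\frac{\sum_kz_k(Y)t^k}{\sum_kz_k(\emptyset)t^k}.
\]

\begin{corollary}\label{cor:truncation}
With $C$ and $\delta$ as above, $y_k=O(N^{C-\delta k})$ and
\[
\E[\inj_Y\mid\Omega_\Phi]=\sum_{k\le n}y_k+O(N^{C-\delta n}).
\]
Moreover, $(N!)^{|\Phi|}\,\mathbb P(\Omega_\Phi)$ has a positive finite limit. The implied constants may depend on $Y$, $W$, $\Phi$, $k$ and $n$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:bound} gives $z_k(Y)=O(N^{C-\delta k})$ and $z_k(\emptyset)=O(N^{-\delta k})$. Since $z_0(\emptyset)=1$, the bound on $y_k$ follows.

The regular character is $\sum_\lambda f^\lambda\chi^\lambda$. Hence $(N!)^{|\Phi|}\E[\inj_Y1_{\Omega_\Phi}]$ is the sum of $T_Y(\blambda)$ over all labellings supported on $\Phi$. By~\eqref{eq:tail}, those with a label of depth greater than $n$ contribute $O(N^{C-\delta n})$.

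Each remaining label is close to a row or close to a column. By the vanishing condition after~\eqref{eq:edge}, in a nonzero term all labels on one surface are of the same kind. Columns can occur only on a compact surface whose faces all lie in $\Phi$.

If such a surface has a cap of even order, then its column terms are negligible by Lemma~\ref{lem:average}(b), all other factors being polynomially bounded. Suppose instead that all its caps have odd order. Then $\prod\sgn(g_\varphi)=1$, the product being over its faces, because each free letter occurs twice in $w$ and permutations of odd order are even. Conjugating all its labels then leaves $T_Y$ unchanged.

If there are $q$ surfaces of this last kind, we conclude that
\[
(N!)^{|\Phi|}\E[\inj_Y1_{\Omega_\Phi}]=2^q\sum_{k\le n}z_k(Y)+O(N^{C-\delta n}).
\]
For empty $Y$ this tends to $2^q$. Dividing the two estimates finishes the proof.
\end{proof}

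\section{An expansion in diagrams}\label{sec:diagrams}

In this section we perform Möbius inversion over the subgroups of $\Gamma$. We work with $\Gamma$-sets, so as to cover joint moments as well.

\begin{definition}
Let $Y$ be a finite graph. A \emph{$Y$-set} is a $\Gamma$-set $B$ with finitely generated stabilizers, together with a morphism $Y\to B$ which meets every orbit. We identify isomorphic $Y$-sets, and write $B\le W$ if there is an equivariant map $B\to W$ compatible with $Y$. We let $\chi(B)$ be the sum, over the orbits, of the Euler characteristics of the stabilizers.
\end{definition}

For each orbit $M\backslash\Gamma$ of a $Y$-set $W$, choose independently a uniform action of $M$ on $[N]$ and induce it to $\Gamma$. We call the result the \emph{random cover} of $W$. Let $I_Y(W)$ be the expected number of injective lifts of $Y\to W$ to this cover.

A family of Laurent series in $N^{-1/m(\Gamma)}$ is \emph{summable} if, for each $A$, all but finitely many members are $O(N^{-A})$. We shall prove the following.

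\begin{proposition}\label{prop:expansion}
There is a unique summable family $R_Y(B)$, indexed by the $Y$-sets, such that
\[
I_Y(W)\approx\sum_{B\le W}R_Y(B)\qquad\text{for every $Y$-set }W.
\]
It satisfies $R_Y(B)=O(N^{\chi(B)})$.
\end{proposition}

Uniqueness holds over any poset. Indeed, two summable families differ in a given coefficient at only finitely many $B$, and their sums differ at a minimal such $B$.

\begin{lemma}\label{lem:core}
Every finite set of faces of a $Y$-set $W$ lies in a finite set $\Phi$ with $\E[\inj_Y\mid\Omega_\Phi]=I_Y(W)$.
\end{lemma}
\begin{proof}
We may assume that $W=M\backslash\Gamma$. It suffices to find a finite connected subcomplex $X_0\subseteq X_W$ which contains the given faces, the image of $Y$ and all spokes at its cone points, and for which $\pi_1(X_0)\to M$ is an isomorphism. Indeed, let $\Phi$ be its set of faces. Given $\Omega_\Phi$, the random lift restricts to a uniform cover of $X_0$ with labelled fibres, so its monodromy is uniform in $\Hom(M,\symS_N)$.

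The complex $X_W$ is a union of edges, stars of spokes and orbifolds, which meet only at vertices. As $M$ is finitely generated, some finite connected union $U$ of these parts contains the given cells and has fundamental group $M$. For the same reason, each part has a finitely generated fundamental group, and only finitely many vertices are shared between parts of $U$.

In each noncompact orbifold of $U$, choose a finite connected subcomplex whose fundamental group maps onto that of the orbifold. Let it contain the shared vertices, the given cells, and all spokes at its cone points. Add the relatively compact components of its complement. The inclusion is then injective on fundamental groups as well. Replacing the noncompact orbifolds by these subcomplexes gives $X_0$.
\end{proof}

\subsection{Diagrams and their Euler characteristic}

\begin{definition}
A \emph{marked graph} is a finite graph $D\supseteq Y$ with two kinds of marks for each relator $w$: a set $V_w$ of fixed points of the partial permutation $v\mapsto vw$, and a set of cycles of this partial permutation. We require that no proper subgraph containing $Y$ supports the marks. The \emph{degree} is $\sum_w|V_w|$ plus the total length of the marked cycles.

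A \emph{diagram} $\D$ is a marked graph together with an arbitrary equivalence relation on each of the sets $V$, $V_w$, $V_a$ and $V_G$, and a further, $G$-invariant, equivalence relation $\rho_G$ on each $V_G$. We call the former relations \emph{plain}.
\end{definition}

There are finitely many diagrams of each degree, up to isomorphisms fixing $Y$. The \emph{weight} of $\D$ is the product of the following factors, divided by the number of automorphisms of $\D$ fixing $Y$:
\begin{itemize}
\item $\tau$ for each element of each $V_w$, and $-t^j$ for each marked $j$-cycle;
\item the coefficients of $F_V$, $F_{V_w}$, $1/F_{V_a}$ and $1/F_{V_G}$ at the plain relations;
\item the coefficients of $L_{V_G}$ at the relations $\rho_G$.
\end{itemize}

Let $|D|$ be the complex obtained from $D$ by attaching a $2$-cell for each element of each $V_w$. To obtain $|\D|$, replace the cone points by those of the $G$-sets $V_G/\rho_G$, keeping all spokes. Then join the vertices in each class of each plain relation by a tree of new edges, labelled with the identity of $\Gamma$. If there are $\ell$ new edges, the Euler characteristic is
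\[
\chi(\D)=|V|-\sum_a|V_a|-\sum_G|V_G|+\sum_w|V_w|+\sum_G\frac{|V_G/\rho_G|}{|G|}-\ell.
\]
By Lemma~\ref{lem:coefficients}, the coefficient of each power of $t$ in the weight is $O(N^{\chi(\D)})$.

We call $\D$ \emph{anchored} if each component of $|\D|$ meets $Y$. In this case let $B(\D)$ be the universal $\Gamma$-set with a morphism from $D$ which is constant on the classes of all the relations. It is a $Y$-set. Its orbits correspond to the components of $|\D|$, and its stabilizers are the images in $\Gamma$ of their fundamental groups.

\begin{lemma}\label{lem:euler}
An anchored diagram satisfies $\chi(\D)\le\chi(B(\D))$. If equality holds, then the fundamental group of each component of $|\D|$ injects into $\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $|\D|$ is connected. Let $K$ be the image of its fundamental group. Choose a torsion-free normal subgroup $\Gamma_0$ of finite index in $\Gamma$ whose surface factors are orientable. Let $P\le\pi_1|\D|$ be its preimage, and let $P'=K\cap\Gamma_0$. These subgroups have the same index $n$, and $P$ maps onto $P'$.

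The cover of $|\D|$ belonging to $P$ has trivial local groups. It is obtained, by identifying points and adding edges, from finite connected complexes immersed in the surfaces of $X_{\Gamma_0\backslash\Gamma}$. Such a complex either collapses to a graph or is a closed covering surface. So the cover is homotopy equivalent to a wedge of circles and closed orientable surfaces. In particular $\chi(P)=n\chi(\D)$, and each surface factor of $P$ injects into $P'$.

Write $P$ as the free product of a free group of rank $r$ and surface groups with first Betti numbers $b_i$. Define $r'$ and $b_j'$ likewise for $P'$. By the Kurosh theorem, each surface factor of $P$ maps with finite index into a conjugate of some surface factor of $P'$, and then $b_i\ge b_j'$. Let $\mathcal U$ index the surface factors of $P'$ which are not hit. Killing those which are hit and abelianizing shows that $r\ge r'+\sum_{j\in\mathcal U}b_j'$. Hence
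\[
1-\chi(P)=r+\sum_i(b_i-1)\ \ge\ r'+\sum_j(b_j'-1)=1-\chi(P').
\]
This is the required inequality. In the case of equality, $r=r'$ and each surface factor of $P'$ is hit exactly once, with $b_i=b_j'$. Then $P\cong P'$. These groups are finitely generated and residually finite, hence Hopfian. So $P\to P'$ is injective, and $P$ contains the kernel of $\pi_1|\D|\to K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:expansion}}
Fix $W$ and $\Phi$. By Lemma~\ref{lem:delta} we have, for each coefficient and large $N$,
\[
\sum_ky_kt^k=\frac{Z(Y)}{Z(\emptyset)},
\qquad\text{where}\quad Z(Y)=\E\Bigl[\inj_Y\prod_{\varphi\in\Phi}\Delta_t(g_\varphi)\Bigr].
\]
To expand the integrand is to choose an injective lift of $Y$ and, for each $\varphi\in\Phi$, a set of fixed points and a set of cycles of $g_\varphi$. These choices span a marked graph $D$ inside the random lift. It lies over a morphism $p\colon D\to W$ which extends $Y\to W$ and sends the marks to $\Phi$.

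Let $\pi$ denote the kernel of $p$, and also its restrictions. The falling factorials in $\Delta_t$ multiply to $\prod_wF_{V_w}(\pi)$. There are $F_V(\pi)$ injective lifts of the vertex set, and each is equally likely to be a morphism. By independence, the expected number of injective lifts of $p$ is therefore
\[
F_V(\pi)\prod_a\frac1{F_{V_a}(\pi)}\prod_G\frac{L_{V_G}(\pi)}{F_{V_G}(\pi)}.
\]
Replace each of these functions of $\pi$ by the sum of its coefficients. Then $Z(Y)$ becomes the sum, over all diagrams, of the weight times the number of morphisms $p$ which are constant on the classes of the relations.

Split a diagram into its anchored part and the remainder, which is a diagram for the empty graph. Both the weight and the number of morphisms factor accordingly. As usual in a cluster expansion, $Z(Y)/Z(\emptyset)$ is thus the sum over anchored diagrams.

An anchored diagram admits at most one $p$. If its degree is at most $n$, and $\Phi$ is large enough in terms of $n$, then it admits one precisely when $B(\D)\le W$. Let $R_k(B)$ be the coefficient of $t^k$ in the total weight of the anchored diagrams with $B(\D)=B$. It depends on neither $W$ nor $\Phi$, and for such $\Phi$ we have shown that
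\begin{equation}\label{eq:yk}
y_k=\sum_{B\le W}R_k(B)\qquad\text{for }k\le n.
\end{equation}

For fixed $k$, only finitely many $R_k(B)$ are nonzero. By Corollary~\ref{cor:truncation}, the sum in~\eqref{eq:yk} is $O(N^{C-\delta k})$ for every $W$, with the same exponent. Induction over the finitely many relevant $B$, taking $W=B$, gives
\[
R_k(B)=O(N^{C-\delta k}).
\]
By~\eqref{eq:u}, each $R_k(B)$ has an asymptotic expansion in $N^{-1/m(\Gamma)}$. Hence the formal sums $R_Y(B)=\sum_kR_k(B)$ are well defined and form a summable family. Corollary~\ref{cor:truncation}, Lemma~\ref{lem:core} and~\eqref{eq:yk} give the expansion of $I_Y(W)$. Lemma~\ref{lem:euler} gives $R_Y(B)=O(N^{\chi(B)})$. \qed

\section{Fixed points and algebraic extensions}\label{sec:main}

We can now prove the results announced in the introduction.

\begin{theorem}\label{thm:main}
For each $K\in\class$ which is an algebraic extension of a subgroup $H$, there is a Laurent series
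\[
R(H,K)=N^{\chi(K)}\bigl(1+O(N^{-1/m(K)})\bigr)
\]
in $N^{-1/m(K)}$, depending only on the isomorphism type of the pair, such that the following holds. For $H\le\Gamma\in\class$, only finitely many algebraic extensions of $H$ in $\Gamma$ have Euler characteristic above any given bound, and
\[
\E_\Gamma[\fix_H]\approx\sum_{\substack{H\le K\le\Gamma\\ \text{algebraic}}}R(H,K).
\]
\end{theorem}
\begin{proof}
Choose a finite connected subgraph $Y_0$ of $H\backslash\Gamma$ in which generators of $H$ can be read from the base vertex. Enlarge it to $Y$ by adding, at each vertex of $Y_0$, all outgoing edges and all $G$-orbits. The $Y$-sets are the sets $K\backslash\Gamma$ with $K\ge H$. Morphisms from $Y$ to a $\Gamma$-set correspond to points fixed by $H$.

Every lift of $Y$ factors uniquely through an injective lift of one of the finitely many quotient graphs $Y'$ of $Y$. Put $R(H,K)=\sum_{Y'}R_{Y'}(K\backslash\Gamma)$, summing over the quotients through which $Y\to K\backslash\Gamma$ factors. By Proposition~\ref{prop:expansion} this family is summable, $R(H,K)=O(N^{\chi(K)})$, and
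\begin{equation}\label{eq:allM}
\E_M[\fix_H]\approx\sum_{H\le K\le M}R(H,K)\qquad\text{whenever }H\le M\le\Gamma.
\end{equation}
A summable family is determined by these sums. We may therefore compute $R(H,K)$ with $K$ as the ambient group, so it depends only on the pair.

\textbf{Non-algebraic extensions.} We claim that they contribute zero. Otherwise, fix a power of $N$ which occurs for some non-algebraic $K$, and take $K$ minimal with this property. Let $K'$ be a proper free factor of $K$ containing $H$. Then $\E_K[\fix_H]=\E_{K'}[\fix_H]$. By~\eqref{eq:allM}, the series $R(H,J)$ with $J\le K$ and $J\not\le K'$ sum to zero. By the Kurosh theorem, each such $J$ has the proper free factor $J\cap K'$, which contains $H$. By minimality our power of $N$ occurs only for $J=K$, a contradiction.

\textbf{Algebraic extensions.} We may assume that $K=\Gamma$, and must show that $N^{\chi(\Gamma)}$ has coefficient $1$ in $R(H,\Gamma)$. For a quotient $Y'$, let $J\ge H$ be the image of its fundamental group in $\Gamma$. If $Y'\to J\backslash\Gamma$ is not injective, then $Y'$ embeds in no $\Gamma$-set, and $R_{Y'}=0$ by uniqueness. Two cases remain.

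\textbf{Case 1:} $J=\Gamma$, so that $Y'$ is the quotient with one vertex. Its contribution is the expansion of $Nh_\Gamma(N-1)/h_\Gamma(N)$. For an orbifold group, the last assertion of Corollary~\ref{cor:truncation} shows that $h_S(N)$ is asymptotic to a constant times $(N!)^{s-1}\prod_jh_{\langle x_j\rangle}(N)$. Moreover, $h$ is multiplicative over free products. By~\eqref{eq:u}, the contribution is thus $(1+o(1))N^{\chi(\Gamma)}$.

\textbf{Case 2:} $J\ne\Gamma$. Suppose that an anchored diagram $\D$ for $Y'$, with $B(\D)$ a point, contributes to the coefficient of $N^{\chi(\Gamma)}$. By Lemma~\ref{lem:euler}, $\chi(\D)=\chi(\Gamma)$ and $\pi_1|\D|\to\Gamma$ is an isomorphism. By Lemma~\ref{lem:coefficients}(b), no $\rho_G$ identifies two distinct points with nontrivial stabilizers.

So $|\D|$ arises from $|D|$ by three operations: adding edges, merging cone points having trivial group into other cone points, and giving a finite group to a cone point having trivial group. Let $D_0$ be the component of $|D|$ containing $Y'$. By van Kampen's theorem, $\pi_1(D_0)$ is a free factor of $\Gamma$. It contains $H$, so it equals $\Gamma$.

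For an orbifold factor $S$, call a component of the part of $D_0$ formed by the edges, spokes and cells of $S$ an \emph{$S$-piece}. Its fundamental group is a free factor of $\Gamma$ lying in a conjugate of $S$. As $S$ is freely indecomposable, this group is trivial or the whole conjugate.

In the latter case the group is not virtually free. As in the proof of Lemma~\ref{lem:euler}, the piece is then a closed cover of the orbifold of $S$, and its degree is $1$. It therefore has a single vertex. By the construction of $Y$ from $Y_0$, either all generators of $S$ are defined in $Y'$ at this vertex, or none is.

Replace each such piece by an edge leading to a point with group $S$. Replace each simply connected piece by a tree on its vertices, chosen to restrict to a tree on each $S$-piece of $Y'$ inside it. This presents $\Gamma$ as the fundamental group of a graph of groups with trivial edge groups, and $J$ as that of a connected subgraph. So $J$ is a proper free factor of $\Gamma$ containing $H$, a contradiction.

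The leading coefficient is therefore $1$. The finiteness assertion now follows from summability.
\end{proof}

\begin{corollary}\label{cor:PZ}
Let $\gamma\in\Gamma\in\class$ have infinite order. If $\langle\gamma\rangle$ is a free factor of $\Gamma$, then $\E_\Gamma[\fix_\gamma]=1$. Otherwise $\mathcal M_\gamma$ is finite and non-empty, and~\eqref{eq:PZ} holds.
\end{corollary}
\begin{proof}
Let $H=\langle\gamma\rangle$. The first statement is clear, and shows that $R(H,H)=1$. Passing to a proper free factor raises the Euler characteristic by at least $1/2$. So if $H$ is not a free factor of $K$, then either $K$ is a proper algebraic extension of $H$, or $K$ has a free factor of larger Euler characteristic which is one. Conversely, $H$ is not a free factor of any proper algebraic extension. Hence $\mathcal M_\gamma$ consists of the proper algebraic extensions of largest Euler characteristic, and Theorem~\ref{thm:main} applies.
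\end{proof}

\begin{example}
Let $\Gamma=\langle x,y\mid x^2,y^3\rangle$ be the modular group. The images of $x$ and $y$ are independent and their laws are invariant under conjugation, so
\[
\E_\Gamma[\fix_{xy}]-1=\frac{(\E[\fix_x]-1)(\E[\fix_y]-1)}{N-1}\sim N^{-1/6}.
\]
This is the contribution of $K=\Gamma$.
\end{example}

\begin{example}
Let $\Gamma=\langle x,y,z\mid x^2,y^3,z^7,xyz\rangle$ and $H=\langle z\rangle$. Then $H$ is a free factor of each subgroup of infinite index containing it. Its proper algebraic extensions are thus the subgroups of finite index containing it, and
\[
\E_\Gamma[\fix_z]-\E_H[\fix_z]\sim N^{-1/42}.
\]
\end{example}

\section{Free factors and Poisson limits}\label{sec:applications}

In this section we give two applications. The first extends the main theorem of D.~Puder \& O.~Parzanchevski~\cite{PP} from free groups to $\class$. A related profinite criterion for virtually free groups is due to A.~Garrido \& A.~Jaikin-Zapirain~\cite{GJ}.

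\begin{corollary}
Let $H\le\Gamma\in\class$. If $H$ is not a free factor of $\Gamma$, then $\E_\Gamma[\fix_H]>\E_H[\fix_H]$ for all large $N$. Consequently, $H$ is a free factor if and only if the restriction map $\Hom(\Gamma,\symS_N)\to\Hom(H,\symS_N)$ preserves the uniform measure for infinitely many~$N$.
\end{corollary}
\begin{proof}
If $H$ is not a free factor, then a minimal free factor containing $H$ is a proper algebraic extension. By Theorem~\ref{thm:main}, the difference of the two expectations has an expansion with positive leading coefficient. If $H$ is a free factor, restriction clearly preserves the uniform measure.
\end{proof}

The second application describes the short closed geodesics in a random cover of a hyperbolic orbifold. For free products of finite, free and orientable surface groups the limit is known~\cite{PZ}, see also Y.~Maoz~\cite{Maoz}.

\begin{corollary}
Let $\gamma_1,\dots,\gamma_n\in\Gamma\in\class$ have infinite order. Let $K$ run over the conjugacy classes of subgroups isomorphic to $\mathbb Z$ or $C_2*C_2$, and let $Z_K$ be independent Poisson variables with means $1/[N_\Gamma(K):K]$. Then, jointly in distribution,
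\[
\fix_{\gamma_i}\longrightarrow\sum_K|(K\backslash\Gamma)^{\gamma_i}|\,Z_K.
\]
\end{corollary}
\begin{proof}
The group $\Gamma$ is hyperbolic, so each $\gamma_i$ lies in a unique maximal virtually cyclic subgroup. Hence the sums are finite, and their joint law is determined by its moments. Allowing repetitions among the $\gamma_i$, it suffices to find the limit of $\E_\Gamma[\prod_i\fix_{\gamma_i}]$.

Let $A=\bigsqcup_i\langle\gamma_i\rangle\backslash\Gamma$. Choose a graph $Y$ for each $\langle\gamma_i\rangle$ as in the proof of Theorem~\ref{thm:main}, and sum Proposition~\ref{prop:expansion} over the quotients of their disjoint union. We obtain a summable family $R(B)=O(N^{\chi(B)})$, indexed by the quotients of $A$ with finitely generated stabilizers. The expected number of lifts of $A$ to the random cover of such a quotient $W$ has the expansion $\sum_{B\le W}R(B)$.

All stabilizers are infinite, so $\chi(B)\le0$. Equality holds precisely when each stabilizer is $\mathbb Z$ or $C_2*C_2$. Suppose that $\chi(W)=0$. Then $A\to W$ has finite fibres, and every $B\le W$ has $\chi(B)=0$. The expected number of injective lifts of $B\to W$ is a product of factors $(N)_jh_K(N-j)/h_K(N)$ with $K\cong\mathbb Z$ or $C_2*C_2$. By~\eqref{eq:u} it tends to $1$.

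Sorting the lifts of $A$ by their images, we see that $\sum_{B\le W}R(B)$ has constant term $|\{B:B\le W\}|$. By induction, $R(B)$ has constant term $1$ whenever $\chi(B)=0$.

Taking $W$ to be a point, the moment converges to the number of quotients $B$ of $A$ with $\chi(B)=0$. Each of them has, on average, exactly one embedding into the $\Gamma$-set consisting of $Z_K$ copies of each $K\backslash\Gamma$. Their number is therefore the corresponding moment of the claimed limit.
\end{proof}

\end{document}
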